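# The sample complexity of cryo-EM for symmetric molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the rate at which a molecule with point-group symmetry can be estimated from noisy projections in unknown, uniformly random directions. Symmetric molecules are common, but they form a null set about which identifiability theorems for generic volumes say nothing. For every nontrivial finite rotation group and every bandlimit, we show that three radial shells and the first three moments of the images determine a generic symmetric volume up to rotation and reflection. Above an explicit bandlimit, this yields the minimax rate $\sigma^3/\sqrt n$. Given enough shells and frequencies, the same moments determine the volume even when its symmetry is not known in advance.

## 1. Introduction

When observations are very noisy and each has been moved by a hidden random transformation, the number of samples needed is governed by the first moment that identifies the signal. Theorems that compute this order usually concern a *generic* signal. A signal with a symmetry of its own is never generic, and such signals are among those of greatest scientific interest.

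This paper solves the identifiability problem for symmetric signals in the standard spherical shell model of cryo-electron microscopy (cryo-EM), and derives the optimal dependence of the estimation error on the noise level.

### 1.1 Symmetric molecules and cryo-EM

A cryo-EM experiment records two-dimensional projections of many copies of a molecule, each in an unknown orientation. Many targets are assembled from identical subunits. Ion channels often have cyclic symmetry, chaperonins dihedral symmetry, ferritin octahedral symmetry, and virus capsids icosahedral symmetry.

Symmetry reduces the number of unknowns, but it also removes the information on which existing proofs rely. These proofs recover low spherical frequencies first and use them to determine higher ones. An icosahedral function has no components of degrees one to five, and only one degree of freedom in degree six.

### 1.2 Prior work: The common-lines approach

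Classical methods estimate the orientation of each image from the lines along which Fourier slices intersect. They have been adapted to cyclic [PS19] and to tetrahedral and octahedral symmetry [GS23]. They require the images to be clean enough for these lines to be detected, so they do not address arbitrarily high noise.

### 1.3 The moment approach

Kam [Kam80] proposed to average over orientations instead. The second moment determines each spherical frequency up to an orthogonal matrix. For icosahedral particles this leaves only signs in degrees below 30, a fact exploited in [S+11]. From degree 30 on, it leaves continuous ambiguities.

Bandeira et al. [BBKNPW23] connected sample complexity with polynomial invariants. On the basis of Jacobian computations, they conjectured that third moments determine a generic volume up to finitely many possibilities. Fan et al. [FLSWX24] proved this when there are enough radial functions. Unique recovery, conjectured in [BEKK25], was proved by Balanov et al. [B+26] when every frequency has at least three shells that isolate it. The related question of testing for symmetry in multi-reference alignment is studied in [SX26].

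The cryo-EM theorems just cited exclude an algebraic set of volumes and give no guarantee for symmetric ones. To our knowledge, it has been open whether three moments suffice for symmetric volumes at arbitrary bandlimit.

### 1.4 The spherical shell model

Let $H_\ell$ be the space of real spherical harmonics of degree $\ell$, and let $H=H_0\oplus\dots\oplus H_F$. As in [BBKNPW23], a *volume* is a tuple $f=(f^1,\dots,f^S)\in H^S$. Its entries represent the Fourier transform of the molecule, in real form, on $S$ concentric shells. By the Fourier slice theorem, a projection image corresponds to a restriction to a great circle. We observe $n$ independent copies of

$$
\mathsf Y=\Pi(f\circ R)+\sigma\xi. \tag{1.1}
$$

Here $R$ is uniform on $\mathrm{SO}(3)$, and $\Pi$ restricts each shell to the equator and returns its real Fourier coefficients. The vector $\xi$ is standard Gaussian and independent of $R$, and $\sigma\ge1$ is known.

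Reflection in the equatorial plane fixes the equator, so $f$ and $f\circ Q$ give the same law for every $Q\in\mathrm O(3)$. We therefore use the loss

$$
\rho(g,f)=\min_{Q\in \mathrm O(3)}\|g-f\circ Q\|.
$$

Throughout, $\Gamma$ is a nontrivial finite subgroup of $\mathrm{SO}(3)$. It is cyclic ($C_L$) or dihedral ($D_L$) with $L\ge2$, tetrahedral ($\mathsf T$), octahedral ($\mathsf O$), or icosahedral ($\mathsf I$). Let $W_\ell\subset H_\ell$ be the $\Gamma$-invariant subspace and $W=\bigoplus_{\ell\le F}W_\ell$. The *symmetric volumes* are the elements of $W^S$.

### 1.5 Organization of the paper

Section 2 states the results. Section 3 extracts a multiplication of harmonics from the third moment, and Section 4 uses it to prove identifiability. Sections 5 and 6 contain the statistical upper and lower bounds. Three auxiliary lemmas are proved in Appendix A.

### 1.6 Notation

Integrals are over the unit sphere with its uniform probability measure, and $\langle u,v\rangle=\int uv$. We write $u_\ell$ for the component of $u$ in $H_\ell$. We also regard $u_\ell$ as a homogeneous harmonic polynomial in $x,y,z$, and put $r^2=x^2+y^2+z^2$. A function is *zonal* if it is invariant under all rotations about the $z$-axis. The Legendre polynomials are denoted by $P_\ell$.

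The moments are $M_k(f)=\mathbb E[\Pi(f\circ R)^{\otimes k}]$, and $M=(M_1,M_2,M_3)$. The normalizer $N$ of $\Gamma$ in $\mathrm O(3)$ acts on $W$. A property is *generic* if it holds outside the zero set of a nonzero polynomial on $W^S$.

## 2. Main results

Our first theorem treats a known symmetry group. It places no restriction on the bandlimit.

**Theorem 1.** *For every $\Gamma$ and $F$, the following hold for generic $f\in W^S$.*

1. *If $S\ge2$, the volumes $g\in W^S$ with $M(g)=M(f)$ form finitely many $N$-orbits.*
2. *If $S\ge3$, they form the single orbit of $f$.*

With more shells, the competing volume may be arbitrary, and genericity can be replaced by an explicit condition. Define $F_0$ and $F_1$ by the table below. The number $F_0$ is the first degree in which $\dim W_\ell\ge2$.

| $\Gamma$ | $C_L$ | $D_L$ | $\mathsf T$ | $\mathsf O$ | $\mathsf I$ |
|---|---|---|---|---|---|
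| $F_0$ | $L$ | $2\lceil L/2\rceil$ | 6 | 12 | 30 |
| $F_1$ | $4L$ | $4L+4$ | 24 | 36 | 60 |

**Theorem 2.** *Suppose $F\ge F_1$ and $f^1,\dots,f^S$ span $W$. Then every $g\in H^S$ with $M(g)=M(f)$ equals $f\circ Q$ for some $Q\in\mathrm O(3)$.*

Theorem 1 leads to matching statistical bounds.

**Theorem 3.** *Let $S\ge3$. There are an open set $\Theta\subset W^S$ of full measure and an estimator $\hat f$ such that, for every compact $K\subset\Theta$, all $\sigma\ge1$ and all $n\ge1$,*

$$
\sup_{f\in K}\mathbb E_f\,\rho(\hat f,f)\le C\,\frac{\sigma^3}{\sqrt n}.
$$

*If $F\ge F_0$ and $K$ has nonempty interior, then*

$$
\inf_{\tilde f}\ \sup_{f\in K}\mathbb E_f\,\rho(\tilde f,f)\ge c\Big(\frac{\sigma^3}{\sqrt n}\wedge1\Big),
$$

*where $\tilde f$ ranges over all estimators. The constants $c,C>0$ depend only on $\Gamma,F,S$ and $K$.*

Thus, for $F\ge F_0$, symmetry neither raises nor lowers the exponent in the sample complexity $\sigma^6$. We add three comments.

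First, two shells cannot be reduced to one in Theorem 1(1). For one shell, the third moment has one real entry for each triple of frequencies summing to zero, up to order and overall sign. The map $M$ therefore has rank at most $F^2/4+O(F)$. Since $\dim W=F^2/|\Gamma|+O(F)$, one shell is insufficient for $C_2$ and $C_3$ when $F$ is large. We do not know whether two shells always give uniqueness.

Second, Theorem 2 requires $S\ge\dim W$, which is moderate for large groups. For an icosahedral particle with $F=60$, we have $\dim W=63$.

Third, we do not track the dependence of the constants on $F$ and $S$, and we make no claim that $\hat f$ can be computed efficiently.

## 3. Moments and invariant harmonics

For $u\in H_a$ and $v\in H_b$, let $u*v=(uv)_{a+b}$ be the *Cartan product*. As polynomials, $u*v\equiv uv$ modulo $r^2$. The complexification of $\bigoplus_\ell H_\ell$ with this product is therefore the integral domain $\mathbb C[x,y,z]/(r^2)$.

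A typical entry of $M_3$ mixes many triples of degrees. The next lemma shows that its term of lowest total degree is a Cartan product. Let $a_m(u)$ be the coefficient of $e^{im\varphi}$ in $u(R(\cos\varphi,\sin\varphi,0))$, and put

$$
T_{a,b}(u,v,w)=\mathbb E\big[a_a(u)\,a_b(v)\,a_{-a-b}(w)\big].
$$

**Lemma 4.** *For $f\in H^S$:*

1. *$M_1(f)$ is linearly equivalent to the constants $f_0^s$, and $M_2(f)$ is linearly equivalent to the inner products $\langle f^s_\ell,f^t_\ell\rangle$.*
2. *The integrals $\int f^sf^tf^{t'}$ and the numbers $T_{a,b}(f^s,f^t,f^{t'})$ are linear functions of $M_3(f)$.*
3. *For $a,b\ge1$ with $a+b\le F$, there is $\gamma>0$ such that*
$$
T_{a,b}(u,v,w)=\gamma\langle u_a*v_b,w_{a+b}\rangle+\sum_{i+j+k>2(a+b)}T_{a,b}(u_i,v_j,w_k).
$$

*Proof.* We have $a_m(u_\ell)=0$ for $|m|>\ell$. With $\nu=(1,-i,0)$, the equator is parametrized by $(e^{i\varphi}\nu+e^{-i\varphi}\bar\nu)/2$. Hence

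$$
a_\ell(u_\ell)=2^{-\ell}u_\ell(R\nu).
$$

This functional is not identically zero, so Schur's lemma gives

$$
\mathbb E[a_\ell(u_\ell)a_{-\ell}(v_\ell)]=\gamma_\ell\langle u_\ell,v_\ell\rangle,\qquad\gamma_\ell>0. \tag{3.1}
$$

Schur's lemma also shows that each entry of $M_2$ is a linear combination of the $\langle f_\ell^s,f^t_\ell\rangle$. The entries with frequencies $(m,-m)$ involve only $\ell\ge m$, so by (3.1) they form an invertible triangular system. The assertion about $M_1$ is clear. This proves (1).

For (2), evaluate all three factors at one point of the equator to obtain the integrals, or take Fourier coefficients to obtain $T_{a,b}$.

For (3), only $i\ge a$, $j\ge b$ and $k\ge a+b$ contribute. Since $r^2$ vanishes at $R\nu$, we have $a_a(u_a)a_b(v_b)=a_{a+b}(u_a*v_b)$. Now apply (3.1). ∎

By (1), $\|M_2(f)\|\ge c\|f\|^2$. In particular, $M$ is a proper map.

We use the following classical facts [Hum90, Chapter 3]. The group $\Gamma$ is the rotation subgroup of a finite reflection group. The invariants of the reflection group form a polynomial ring $\mathbb R[r^2,X,Y]$, where $X$ and $Y$ may be taken homogeneous and harmonic. The invariants of $\Gamma$ are

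$$
\mathbb R[r^2,X,Y]\oplus Z\,\mathbb R[r^2,X,Y],
$$

where the harmonic polynomial $Z$ is a nonzero multiple of the Jacobian of $(r^2,X,Y)$. It follows that the Cartan monomials

$$
X^iY^jZ^e,\qquad e\in\{0,1\}, \tag{3.2}
$$

of degree $\ell$ form a basis of $W_\ell$. The table lists the degrees and those formulas that we need. In the last row, $v$ runs over unit vectors along the six fivefold axes, one for each axis.

| $\Gamma$ | $(d_X,d_Y,d_Z)$ | generators |
|---|---|---|
| $C_L$ | $(1,L,L)$ | $X=z$, $\ Y+iZ=(x+iy)^L$ |
| $D_L$ | $(2,L,L+1)$ | $X=3z^2-r^2$, $\ Y=\operatorname{Re}(x+iy)^L$, $\ Z=z\operatorname{Im}(x+iy)^L$ |
| $\mathsf T$ | $(3,4,6)$ | $X=xyz$, $\ Y=x^4+y^4+z^4-\frac35r^4$, $\ Z=(x^2-y^2)(y^2-z^2)(z^2-x^2)$ |
| $\mathsf O$ | $(4,6,9)$ | $X=x^4+y^4+z^4-\frac35r^4$ |
| $\mathsf I$ | $(6,10,15)$ | $X=\sum_v(v\cdot(x,y,z))^6-\frac67r^6$ |

## 4. Identifiability

The proof of Theorem 1 has three steps. Any two shells are locally determined by their moments. With three shells, a competing volume must consequently be obtained by transforming each shell separately, and the second moment makes this transformation linear. Finally, we classify the linear transformations that can occur.

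Call the model *axial* if $\Gamma=C_L$ and $F\ge L$. In that case let $\kappa=1$, and let $\partial$ be the generator of rotations about the $z$-axis. Otherwise put $\kappa=0$ and $\partial=0$. Derivatives of $M$ are taken within $W^S$.

### 4.1 Local identifiability

As in [BBKNPW23, FLSWX24], we compute the rank of a Jacobian one frequency at a time. A rescaling first removes the mixing of degrees.

**Proposition 5.** *For $S\ge2$ and generic $f\in W^S$, the kernel of $dM(f)$ is $\mathbb R\,\partial f$ and has dimension $\kappa$.*

*Proof.* The vector $\partial f$ lies in the kernel by invariance. In the axial case, $\partial f^1\neq0$ generically. Applying the result for two shells to the pairs $(f^1,f^s)$ therefore gives the general case. For $S=2$, it suffices to find one point at which $dM$ has rank at least $2\dim W-\kappa$.

Let $\Phi$ be the list of polynomials

$$
f_0^s,\qquad \langle f^s_\ell,f^t_\ell\rangle,\qquad\langle f_a^s*f_b^t,f^{t'}_{a+b}\rangle\quad(a,b\ge1,\ a+b\le F).
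$$

If $\Gamma=D_2$ and $F\ge2$, add $\int(f_2^1)^3$ to the list. Let $f^{(\varepsilon)}$ be the volume with components $\varepsilon^\ell f_\ell^s$. We claim that every member of $\Phi$ is a limit

$$
\lim_{\varepsilon\to0}\varepsilon^{-k}q\big(M(f^{(\varepsilon)})\big)
$$

for some polynomial $q$ and integer $k$.

This follows from Lemma 4, except for the added cubic. For $D_2$ we have $W_1=0$. The quantity $T_{0,2}(u-u_0,u,u)$ is a polynomial in the moments, and its lowest term is $T_{0,2}(u_2,u_2,u_2)$. This is a multiple of $\int u_2^3$, because invariant cubic forms on $H_2$ are unique up to scale. For $u_2=z^2-r^2/3$, it is a positive multiple of

$$
\int_{-1}^1(\tfrac13-t^2)(1-t^2)^2\,dt>0,
$$

where $t$ is the height of the normal to the great circle. This proves the claim.

The limits hold coefficientwise, and rank is lower semicontinuous. It is therefore enough to prove $\dim\ker d\Phi(f)\le\kappa$ for generic $f$.

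Let $\delta\in\ker d\Phi(f)$. Then $\delta_0=0$. Suppose that $\delta$ vanishes in all degrees below $\ell$. The Cartan terms show that each $\delta^s_\ell$ is orthogonal to

$$
U_\ell=\operatorname{span}\{f_a^s*f^t_{\ell-a}:\ 0<a<\ell,\ s,t\in\{1,2\}\}\subset W_\ell .
$$

Let $p^s$ be the projection of $f^s_\ell$ onto the orthogonal complement $U_\ell^\perp$ in $W_\ell$. The quadratic terms give

$$
\langle\delta^s_\ell,p^t\rangle+\langle p^s,\delta_\ell^t\rangle=0. \tag{4.1}
$$

The space $U_\ell$ depends only on lower degrees, so $p^1$ and $p^2$ are generic vectors of $U_\ell^\perp$. If $\dim U_\ell^\perp\le1$, then (4.1) with $s=t$ gives $\delta_\ell=0$.

By Lemma A.1 there are only two other cases, and in both $U_\ell^\perp$ is a plane. Then (4.1) gives $\delta^s_\ell=\tau Jp^s$ for some $\tau\in\mathbb R$, where $J$ is a quarter turn of that plane.

*Case a: $\Gamma=C_L$ and $\ell=L$.* The plane is spanned by $Y$ and $Z$. On it, $\partial=\pm LJ$, while $\partial$ vanishes on $U_L$ and in lower degrees. Subtracting a multiple of $\partial f$ from $\delta$ makes $\delta_L=0$.

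*Case b: $\Gamma=D_2$ and $\ell=2$.* The plane is $W_2$. A nonzero cubic form on a plane is not rotation invariant. The derivative of $\int(f_2^1)^3$ thus forces $\tau=0$ for generic $f$.

By induction, $\delta\in\mathbb R\,\partial f$. ∎

### 4.2 Separation of shells

Call a linear map $A:W\to H$ *admissible* if it maps each $W_\ell$ isometrically into $H_\ell$ and

$$
\int (Au)(Av)(Aw)=\int uvw\qquad\text{for all }u,v,w\in W.
$$

Such a map fixes the constants. It acts on a volume shell by shell.

**Proposition 6.** *Let $S\ge3$. Let $g$ be a $C^1$ map from a nonempty open subset of $W^S$ to $W^S$, with $M(g(f))=M(f)$. Then there is an admissible $A:W\to W$ such that $g(f)$ lies in the $N$-orbit of $Af$ for all $f$ in some nonempty open set.*

*Proof.* Shrink the domain to a product of balls $B_1\times\dots\times B_S$ on which Proposition 5 holds for every pair of shells. For $s\ne t$,

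$$
M(g^s,g^t)=M(f^s,f^t). \tag{4.2}
$$

The right side has rank $2\dim W-\kappa$. By the chain rule, the kernel of $dM$ at $(g^s,g^t)$ has dimension at most $\kappa$. The derivative of $(g^s,g^t)$ with respect to any third shell lies in that kernel.

If $\kappa=0$, these derivatives vanish. Since $S\ge3$, each $g^s$ is then a function of $f^s$ alone.

Suppose $\kappa=1$, and let $p(g^s)$ be the component of $g^s$ in the plane spanned by $Y,Z$. It cannot vanish on an open set, since the left side of (4.2) would then have rank at most $2\dim W-2$. After shrinking the balls, no $p(g^s)$ vanishes. We can then write $g^s$ as the rotation, through a continuously chosen angle $\theta_s$ about the $z$-axis, of a function $\bar g^s$ for which $p(\bar g^s)$ is a positive multiple of $Y$.

The kernel at $(g^s,g^t)$ is now spanned by $(\partial g^s,\partial g^t)$. Varying a third shell therefore only rotates the pair. Hence $\bar g^s$ depends only on $f^s$, and $\beta_{st}=\theta_s-\theta_t$ depends only on $(f^s,f^t)$.

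Fix $b\in B_1$, and put $\alpha_s=\beta_{s1}(f^s,b)$ for $s\ge2$. Then $\beta_{st}=\alpha_s-\alpha_t$ for $s,t\ge2$. It follows that $\alpha_1:=\beta_{1s}+\alpha_s$ is the same for all $s\geq2$. Comparing $s=2$ with $s=3$ shows that $\alpha_1$ depends only on $f^1$. Rotating all of $g$ through $\alpha_1-\theta_1$ replaces each $\theta_s$ by $\alpha_s$.

In either case, we may now assume that $g^s=\phi_s(f^s)$. For $s\ne t$, $u\in B_s$ and $v\in B_t$, Lemma 4 gives

$$
\langle\phi_s(u)_\ell,\phi_t(v)_\ell\rangle=\langle u_\ell,v_\ell\rangle,\qquad\|\phi_s(u)_\ell\|=\|u_\ell\|. \tag{4.3}
$$

Choose points of $B_s$, and points of $B_t$, whose degree-$\ell$ components form two bases of $W_\ell$. Their matrix of mutual inner products is invertible. By (4.3), the degree-$\ell$ components of their images are also bases. The first identity in (4.3) thus determines $\phi_s(u)_\ell$ as $A_{s,\ell}u_\ell$ for a linear map $A_{s,\ell}$ of $W_\ell$.

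The second identity makes $A_{s,\ell}$ orthogonal. The first then gives $A_{s,\ell}=A_{t,\ell}$. Hence $g=Af$ for one orthogonal, degree-preserving map $A$. Finally, Lemma 4(2) gives $\int(Au)(Av)(Aw)=\int uvw$ on $B_1\times B_2\times B_3$, and trilinearity extends this to $W^3$. ∎

### 4.3 Linear ambiguities

**Proposition 7.** *Every admissible $A:W\to W$ has the form $u\mapsto u\circ Q$ with $Q\in N$.*

*Proof.* Let $u\in W_a$ and $v\in W_b$ with $a+b\le F$. For $w\in W_{a+b}$,

$$
\langle Au*Av,Aw\rangle=\int uvw=\langle A(u*v),Aw\rangle.
$$

Since $A$ maps $W_{a+b}$ onto itself, $A(u*v)=Au*Av$. So $A$ is determined by its values on those of $X,Y,Z$ that have degree at most $F$. We ignore the other generators below.

In each degree, $A$ preserves the span of products of lower-degree elements, and hence its orthogonal complement. This complement is spanned by the generators of that degree. Indeed, in the cyclic and dihedral cases the products in these degrees are zonal, whereas $Y$ and $Z$ are orthogonal to zonal functions. For $\mathsf T$, the only such product is $X*X$, which is even under $x\leftrightarrow y$, whereas $Z$ is odd. For $\mathsf O$ and $\mathsf I$ there are no such products.

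It remains to match the action of $A$ on the generators with an element of $N$. We use the nonzero integrals from Lemma A.2.

*Cyclic groups.* The map $A$ multiplies $X$ by a sign and acts orthogonally on the plane of $Y,Z$. The reflection $z\mapsto-z$ and the orthogonal maps of the $(x,y)$-plane realize every such action.

*$D_L$ with $L\ge3$.* Each generator is multiplied by a sign, and $\int X^3\ne0$ gives $AX=X$. The reflection $z\mapsto-z$ negates only $Z$. The axial rotation through $\pi/L$ negates $Y$ and $Z$.

*$D_2$.* The space $W_2$ consists of the forms $u=u_1x^2+u_2y^2+u_3z^2$ with $\sum u_i=0$, and $\int u^3$ is a nonzero multiple of $\sum u_i^3$. The map $A$ permutes the three maxima of this cubic on the unit circle. It therefore acts on $W_2$ as a permutation of the coordinates. The inversion $-\mathrm{Id}$ negates only $Z$.

*$\mathsf T$.* Each generator is multiplied by a sign, and $\int Y^3\ne0$ gives $AY=Y$. The inversion negates only $X$, and $x\leftrightarrow y$ negates only $Z$.

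*$\mathsf O$ and $\mathsf I$.* Each generator is multiplied by a sign. Since $\int X^3\ne0$ and $\int X^2Y\ne0$, both $X$ and $Y$ are fixed. The inversion negates only $Z$. ∎

### 4.4 Proof of Theorem 1

We use standard facts about semialgebraic sets [BCR98]. Such a set with empty interior lies in the zero set of a nonzero polynomial. Semialgebraic relations have semialgebraic selections, and these are $C^1$ on a dense open set. The image of a semialgebraic set on which a polynomial map has rank less than $k$ has dimension less than $k$.

For (1), let $k=S\dim W-\kappa$, which is the maximal rank of $dM$. Let $\Sigma$ consist of the points of smaller rank and, in the axial case, the subspace $\{\partial f=0\}$, whose codimension is at least two. Then $\dim M(\Sigma)<k$. Every nonempty open set has an image of dimension $k$, so $M^{-1}(M(\Sigma))$ has empty interior.

For $f$ outside this set, the fibre of $M$ through $f$ is a compact manifold of dimension $\kappa$, by properness and the constant rank theorem. If $\kappa=0$, it is finite. If $\kappa=1$, it is a finite union of circles, and each circle is an orbit of the axial rotations. This proves (1).

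For (2), consider the semialgebraic set of $f$ whose fibre contains a point outside the $N$-orbit of $f$. If it had nonempty interior, we could select such a point $g(f)$ in a $C^1$ manner on an open set. Propositions 6 and 7 would then put $g(f)$ in the $N$-orbit of $f$ for some $f$, a contradiction. ∎

### 4.5 Proof of Theorem 2

By Lemma 4(1), the assignment $f^s_\ell\mapsto g^s_\ell$ extends to an isometry $W_\ell\to H_\ell$ for each $\ell$. Let $A$ be the direct sum of these maps. Then $g=Af$. Since the shells span $W$, Lemma 4(2) shows that $A$ is admissible.

The new difficulty is that $A(W)$ is not known to be closed under multiplication. We obtain this from a norm identity. The underlying use of Clebsch–Gordan orthogonality is familiar from completeness results for the bispectrum [Kak12].

*Step 1: $A$ is multiplicative in degrees at most $F/2$.* We have $\operatorname{Sym}^2H_\ell\cong\bigoplus_{j\le\ell}H_{2j}$. Multiplication is nonzero on every summand, because all even Legendre coefficients of $P_\ell^2$ up to degree $2\ell$ are positive. By Schur's lemma there are constants $w_j>0$ such that

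$$
\|u\|^4=\|u\otimes u\|^2=\sum_{j=0}^{\ell} w_j\|(u^2)_{2j}\|^2,\qquad u\in H_\ell. \tag{4.4}
$$

Let $u\in W_\ell$ with $2\ell\le F$. By admissibility, the projection of $((Au)^2)_{2j}$ onto $A(W_{2j})$ is $A((u^2)_{2j})$. Each term of (4.4) is therefore at least as large for $Au$ as for $u$. The sums are equal, so $(Au)^2=A(u^2)$.

If also $v\in W_{\ell'}$ with $2\ell'\le F$, then

$$
\|(Au)(Av)\|^2=\langle A(u^2),A(v^2)\rangle=\|uv\|^2 .
$$

The projection of $(Au)(Av)$ onto $A(W)$ is $A(uv)$, which has the same norm. Hence $(Au)(Av)=A(uv)$.

*Step 2: the generators are moved by an isometry.* Write $X',Y',Z'$ for the images of $X,Y,Z$. The Gram matrix of the spherical gradients of $X$ and $Y$ is a polynomial matrix $G(X,Y)$. After scaling $Z$, we have $\det G(X,Y)=Z^2$. The entries of $G$ and its determinant have weighted degree at most $2d_Z=F_1/2\le F/2$.

The map $A$ commutes with the spherical Laplacian $\Delta$, and

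$$
2\,\nabla u\cdot\nabla v=\Delta(uv)-u\Delta v-v\Delta u.
$$

By Step 1, the gradients of $X'$ and $Y'$ therefore have Gram matrix $G(X',Y')$, with determinant $Z'^2$. Choose a point $p$ with $Z'(p)\ne0$. At $p$ this matrix is positive definite.

We now apply the theorem of Procesi and Schwarz [PrS85]. When the invariants of a compact orthogonal group have algebraically independent generators, it says that a real vector is a value of these generators exactly when their gradient Gram matrix, expressed in the generators, is positive semidefinite at that vector. For $(r^2,X,Y)$ at $r=1$, the first diagonal entry is $4$ and its Schur complement is $G$. So there is a point $p_0$ on the sphere with $(X,Y)(p_0)=(X',Y')(p)$.

The pair $(X,Y)$ is a chart near $p_0$, and $(X',Y')$ is a chart near $p$. In both charts the inverse metric is $G$. The transition map is thus a local isometry of the sphere, and so is the restriction of some $Q\in\mathrm O(3)$. By analyticity, $X'=X\circ Q$, $Y'=Y\circ Q$ and $Z'=\pm Z\circ Q$ everywhere. A reflection fixing $X$ and $Y$ corrects the sign. After transforming $g$, we may assume that $A$ fixes all three generators.

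*Step 3: $A$ is the identity.* Suppose $A$ fixes all degrees below $\ell$, and let $w=u*v\in W_\ell$ be a product of lower-degree elements. Then

$$
\langle w,Aw\rangle=\int(Au)(Av)(Aw)=\|w\|^2 .
$$

Since $\|Aw\|=\|w\|$, it follows that $Aw=w$. These products and the generators span $W_\ell$, so induction completes the proof. ∎

## 5. Minimax upper bounds

Let $\Theta$ be the complement of a proper algebraic set outside which Theorem 1(2) and Proposition 5 both hold. We first make identifiability quantitative.

**Proposition 8.** *For compact $K\subset\Theta$, there is $c>0$ such that*

$$
\|M(g)-M(f)\|\ge c\,\rho(g,f)\qquad\text{for all }f\in K,\ g\in W^S.
$$

*Proof.* Otherwise there are $f_j\in K$ and $g_j\in W^S$ for which the ratio $\|M(g_j)-M(f_j)\|/\rho(g_j,f_j)$ tends to zero. Replace $g_j$ by a point of its $N$-orbit nearest to $f_j$. Then $g_j-f_j$ is orthogonal to $\partial g_j$.

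The quadratic growth of $M_2$ keeps $g_j$ bounded. Along a subsequence, $f_j\to f\in K$ and $g_j\to g$ with $M(g)=M(f)$. Theorem 1(2) and the choice of representatives give $g=f$.

A further subsequence of $(g_j-f_j)/\|g_j-f_j\|$ converges to a unit vector $\delta$ orthogonal to $\partial f$. Since $\rho(g_j,f_j)\le\|g_j-f_j\|$, we get $dM(f)\delta=0$. This contradicts Proposition 5. ∎

*Proof of the upper bound in Theorem 3.* Let $\hat M$ be the sample average of

$$
\big(\mathsf Y,\ \ \mathsf Y^{\otimes2}-\sigma^2\mathrm{Id},\ \ \mathsf Y^{\otimes3}-3\sigma^2\operatorname{sym}(\mathsf Y\otimes \mathrm{Id})\big).
$$

It is unbiased for $M(f)$, and $\mathbb E_f\|\hat M-M(f)\|^2\le C\sigma^6/n$ uniformly on $K$. Let $\hat f$ be a measurable minimizer of $\|M(g)-\hat M\|$ over $g\in W^S$, which exists because $M$ is proper. Then

$$
\|M(\hat f)-M(f)\|\le2\|\hat M-M(f)\|,
$$

and Proposition 8 gives the bound. ∎

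Under the hypotheses of Theorem 2, we may instead minimize over all of $H^S$. Properness and Theorem 2 show that this estimator, which does not use $\Gamma$, is consistent whenever $n/\sigma^6\to\infty$.

## 6. Minimax lower bounds

We use a two-point argument along a curve on which the first two moments are constant.

### 6.1 Moment matching

Let $\ell=F_0$, and choose orthonormal vectors $e,e'\in W_\ell$, with $e$ zonal if $\Gamma$ is cyclic. Choose $f$ in the interior of $K$ with $\langle f^1,e'\rangle\ne0$. Obtain $f_\tau$ by rotating every shell, as a vector in $W$, through the angle $\tau$ in the plane of $e,e'$. By Lemma 4(1), $M_1(f_\tau)$ and $M_2(f_\tau)$ do not depend on $\tau$.

The velocity at $\tau=0$ has a nonzero $e$-component in its first shell, whereas $\partial f$ has none. By Proposition 5, $\|M(f_\tau)-M(f)\|\ge c|\tau|$ for small $\tau$. Since $M$ is $\mathrm O(3)$-invariant and Lipschitz on bounded sets,

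$$
\rho(f_\tau,f)\ge c'|\tau|. \tag{6.1}
$$

### 6.2 Proof of the lower bound in Theorem 3

Apply Lemma A.3 to $\Pi(f\circ R)$ and $\Pi(f_\tau\circ R)$, with the same $R$. The Kullback–Leibler divergence between the laws of the two samples is at most $Cn\tau^2/\sigma^6$.

Take $\tau=c_0(\sigma^3/\sqrt n\wedge1)$ with $c_0$ small. Then $f_\tau\in K$, inequality (6.1) holds, and the divergence is at most $1/2$. By Pinsker's inequality, the total variation distance is at most $1/2$. Le Cam's two-point bound [Tsy09, Chapter 2] now shows that every estimator has risk at least $\rho(f_\tau,f)/8$ at one of the two volumes. ∎

## Appendix A. Additional lemmas

**Lemma A.1.** *For generic $f\in W^2$, the space $U_\ell$ has codimension at most one in $W_\ell$, with two exceptions. For $\Gamma=C_L$ and $\ell=L$, it is the zonal line. For $\Gamma=D_2$ and $\ell=2$, it is zero.*

*Proof.* The two exceptions are immediate from (3.2). In the other cases it suffices, for each $\ell$ separately, to give one complex choice of lower-degree components with the required rank. The pairs $(f^1_a,f^2_{\ell-a})$, for $1\le a<\ell$, involve disjoint variables. We call this pair *slot $a$*, and assign factorizations of basis monomials to distinct slots.

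*Noncyclic groups.* Assign to $X^iY^jZ^e$ the number $a=jd_Y+ed_Z$. These numbers are distinct, because $d_Y$ does not divide $d_Z$. When $0<a<\ell$, put $(Y^jZ^e,X^i)$ in slot $a$. At most two monomials remain: one with $a=\ell$, and a pure power $X^i$.

Suppose $d_X<d_Y$. If $i\ge2$, the unused slot $d_X$ receives $(X,X^{i-1})$. If $i=1$, then $\dim W_\ell=1$. In both cases at most one monomial is missed.

The only group left is $D_2$. For odd $\ell$ there is no pure power of $X$. For even $\ell\ge4$, our assignment also produces $f^1_2*f^1_{\ell-2}=Y^{\ell/2}$. Again at most one monomial is missed.

*Cyclic groups.* For $\ell<L$ we have $\dim W_\ell=1$, so let $\ell>L$ and $J=\lfloor\ell/L\rfloor$. Write $[\ell,m]$ for the complex harmonic of degree $\ell$ and azimuthal frequency $m$. Those with $m\in L\mathbb Z$ form a basis of $W_\ell\otimes\mathbb C$, of size $2J+1$. Since the Cartan ring is a domain, $[a,m]*[b,m']$ is a nonzero multiple of $[a+b,m+m']$.

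Each basis element with $|m|<JL$ can be placed in any slot $a$. For $m\ge0$, take the first factor to have frequency $\min(m,L\lfloor a/L\rfloor)$, and argue symmetrically for $m<0$. The element $[\ell,JL]$ can be placed in slot $L$. We thus obtain $2J$ basis elements whenever $2J\le\ell-1$.

This inequality fails only for $L=2$ and even $\ell\ge4$. In that case take

$$
f^1_a=[a,\,2\lfloor a/2\rfloor],\qquad f_a^2=[a,\,-2\lfloor a/2\rfloor].
$$

The slots give the frequencies $2a-\ell$ for $0<a<\ell$, and $f^1_2*f^1_{\ell-2}$ gives the frequency $\ell$. These account for $\ell$ of the $\ell+1$ basis elements. ∎

**Lemma A.2.** *We have $\int X^3\ne0$ for $D_L$, $\mathsf O$ and $\mathsf I$. We have $\int Y^3\ne0$ for $\mathsf T$, and $\int X^2Y\ne0$ for $\mathsf O$ and $\mathsf I$.*

*Proof.* For even $d$ we have $\int P_d(z)^3>0$, which settles $D_L$. The tetrahedral $Y$ is the octahedral $X$. It remains to treat $\mathsf O$, with $d=d_X=4$, and $\mathsf I$, with $d=d_X=6$.

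Take the $z$-axis to be fourfold or fivefold, respectively. Then

$$
X=\alpha P_4(z)+\operatorname{Re}\big(\beta(x+iy)^4\big)\quad\text{or}\quad X=\alpha P_6(z)+z\operatorname{Re}\big(\beta(x+iy)^5\big).
$$

With $w=(1-z^2)^4$ or $w=z^2(1-z^2)^5$,

$$
\int X^2P_d=\alpha^2\int P_d^3+\frac{|\beta|^2}2\int wP_d .
$$

Beta integrals give $\int wP_d\big/\!\int w=18/143$ and $50/323$, respectively. Hence $\int X^2P_d>0$, so $(X^2)_d\ne0$. This component lies in $W_d=\mathbb RX$, and therefore $\int X^3\neq0$.

Next suppose that $\int X^2Y=0$. By (3.2), the only even degrees up to $2d$ with nonzero invariants are $0$, $d$, $d_Y=2d-2$ and $2d$. Thus $X^2=h+c_1X+c_0$ with $h\in H_{2d}$. Applying the spherical Laplacian gives

$$
|\nabla X|^2=-d^2X^2+c_1'X+c_0'.
$$

So $X$ has at most two critical values.

However, every rotation axis meets the sphere in critical points of $X$. For $\mathsf O$, the values of $X+\frac35$ on the three kinds of axes are $1$, $\frac12$ and $\frac13$. For $\mathsf I$, the values of $X+\frac67$ are $\frac{26}{25}$, $\frac45$ and $\frac{34}{45}$. This is a contradiction. ∎

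The last lemma follows the $\chi^2$ calculation of Bandeira, Rigollet and Weed [BRW17], which extends one of Cai and Low [CL11]. We include it because our mixing distributions are projections of orbits.

**Lemma A.3.** *Let $V,V'$ be random vectors of norm at most $B$, with the same first two moments and $\|V-V'\|\le\eta$ almost surely. Let $\xi$ be an independent standard Gaussian vector, and let $\sigma\ge1$. Then*

$$
\mathrm{KL}(V'+\sigma\xi\,\|\,V+\sigma\xi)\le C_B\,\eta^2/\sigma^6 .
$$

*Proof.* Subtract the common mean, so that both vectors are centred and bounded by $2B$. The density of $V+\sigma\xi$ relative to that of $\sigma\xi$ is

$$
\Lambda_V(y)=\mathbb E\exp\big(\sigma^{-2}y\cdot V-\tfrac12\sigma^{-2}\|V\|^2\big)\ge e^{-2B^2},
$$

by Jensen's inequality. Bounding the Kullback–Leibler divergence by the $\chi^2$ divergence and expanding the exponential gives

$$
\mathrm{KL}\le e^{2B^2}\,\mathbb E\big[(\Lambda_V-\Lambda_{V'})^2(\sigma\xi)\big]
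=e^{2B^2}\sum_{k\ge3}\frac{\|\mathbb EV^{\otimes k}-\mathbb EV'^{\otimes k}\|^2}{k!\,\sigma^{2k}} .
$$

The norm in the $k$th term is at most $k(2B)^{k-1}\eta$. Summing the series proves the lemma. ∎
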